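\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage{tikz}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\sw}[2]{(#1\;\;#2)}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\EL}{EL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}

\title[Non-uniform exponential growth via finite subgroups]{Non-uniform exponential growth of Thompson's group $V$ via finite subgroups}
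\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Sauer and Schesler that Thompson's group $V$ has non-uniform exponential growth.
For every $n\geq 2$ we exhibit $n+2$ involutions that generate $V$ with growth rate at most $(2n+1)^{3/n}$.
The estimate comes from the pigeonhole principle and involves no group of intermediate growth.
The same argument bounds the infimal growth rates of $\Aut(F_N)$ and of $\EL_N(R)$, for a finitely generated ring $R$, by $1+O(\log(N)/N)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group with a finite generating set $S$, and let $\gamma_G^S(\ell)$ be the size of the ball of radius $\ell$ in the associated word metric.
The \emph{exponential growth rate} of $(G,S)$ and the \emph{infimal exponential growth rate} of $G$ are
\[
\omega(G,S)=\lim_{\ell\to\infty}\gamma_G^S(\ell)^{1/\ell}
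\qquad\text{and}\qquad
\omega(G)=\inf_S\omega(G,S),
\]
where $S$ runs through all finite generating sets.
The group has \emph{non-uniform exponential growth} if $\omega(G,S)>1$ for every $S$ and yet $\omega(G)=1$.

Gromov~\cite{Gromov} asked in 1981 whether this can happen.
It cannot for hyperbolic groups~\cite{Koubi} or for linear groups in characteristic zero~\cite{EMO}.
The first examples were found by Wilson~\cite{Wilson} among groups acting on rooted trees.
Bartholdi~\cite{Bartholdi03} gave a shorter construction of the same kind, and Bartholdi and Erschler~\cite{BE15} obtained further examples from permutational wreath products.
Whether there are finitely presented or simple examples remained open until 2026, when Sauer and Schesler~\cite{SS} settled both questions with the following theorem.

\begin{introtheorem}[Sauer--Schesler]\label{thm:main}
Thompson's group $V$ has non-uniform exponential growth.
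\end{introtheorem}

Their proof builds generating sets of $V$ around finite quotients of the first Grigorchuk group~\cite{Grigorchuk}.
To count elements, it uses the structure of the Schreier graphs of that group, Bartholdi's bound on its growth~\cite{Bartholdi98}, and the bounds of Bartholdi and Erschler on the size and the number of its inverted orbits~\cite{BE12}.
To identify the generated group with $V$, it uses, among other things, that Thompson's group $F$ is maximal in $T$ and that $T$ is maximal in $V$.

The purpose of this paper is to prove Theorem~\ref{thm:main} directly from the definition of $V$, without any of these results.
We obtain it in the following explicit form.

\begin{introtheorem}\label{thm:explicit}
For every $n\geq2$, the group $V$ is generated by a set $S_n$ of $n+2$ involutions with
\[
\omega(V,S_n)\leq(2n+1)^{3/n}.
\]
\end{introtheorem}

The set $S_n$ contains $n$ elements $s_1,\dots,s_n$ such that deleting any one of them leaves a generating set of a \emph{finite} group.
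In a word of length $\ell$, some $s_i$ occurs at most $\ell/n$ times.
Up to one factor from the corresponding finite group, the word is then a product of at most $\ell/n$ conjugates of $s_i$ under that group.
There are at most $(2n+1)^3$ such conjugates, and the estimate follows.

Several ingredients have earlier sources.
From~\cite{SS} we keep the idea of cutting the Cantor set into many pieces, arranging them along a path, and placing the remaining generators at its two ends.
Rewriting a word as a product of conjugates is a standard step, used also in~\cite{BE12} and~\cite[Section~4]{SS}.
The description of $V$ by transpositions is taken from Brin~\cite{Brin} and Bleak and Quick~\cite{BQ}, and we reprove the little that we need.
The sets $S_n$ imitate the Coxeter generators of an affine symmetric group, every proper subset of which generates a finite group.
What we add is the observation that singling out the rarest letter of a word makes intermediate growth unnecessary.

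Sauer and Schesler also treat $\Aut(F_N)$ and the group $\EL_N(R)$ generated by the elementary matrices over a finitely generated ring $R$.
They bound the infimal growth rates by $\exp(N^{-\beta})$ when $N$ is a large power of $2$ and $\beta$ lies below a constant close to $0.23$.
In the last section, which is not needed for Theorem~\ref{thm:main}, we show that our argument gives a better bound.

\begin{introtheorem}\label{thm:rank}
Let $G_N=\Aut(F_N)$, or let $G_N=\EL_N(R)$ for a fixed finitely generated associative unital ring $R$.
There is a constant $C>0$ such that
\[
\omega(G_N)\leq\exp\Bigl(C\,\frac{\log N}{N}\Bigr)
\]
for all sufficiently large $N$.
\end{introtheorem}

As in~\cite{SS}, this yields an acylindrically hyperbolic Kazhdan group of non-uniform exponential growth, see Corollary~\ref{cor:acyl}.

The construction in~\cite{SS} has one feature that ours lacks.
Its generating sets have bounded cardinality, and their balls obey one common subexponential bound up to larger and larger radii.
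Our generating sets grow in size, as the definition of $\omega(G)$ allows.
We do not know whether the resulting rate of decay is optimal.

\begin{question}
Can the factor $\log N$ be removed from Theorem~\ref{thm:rank}?
\end{question}

\section{Background on Thompson's group $V$}\label{sec:background}

We begin with the definition of $V$ and two well-known facts, whose proofs we include.
A general reference is~\cite{CFP}.
Let $\CC=\{0,1\}^{\N}$, and for a finite binary word $u$ let $u\CC$ be the set of sequences that start with $u$.
Two words $u,v$ are \emph{incomparable} if $u\CC\cap v\CC=\emptyset$, that is, if neither is a prefix of the other.
A \emph{partition set} is a finite set $P$ of words with $\CC=\bigsqcup_{u\in P}u\CC$.
Homeomorphisms of $\CC$ act on the left, and we write
\[
g\colon u\mapsto v
\qquad\text{if}\qquad
g(u\xi)=v\xi\ \text{ for all }\xi\in\CC.
\]

\begin{definition}
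A homeomorphism $g$ of $\CC$ belongs to \emph{Thompson's group} $V$ if there is a bijection $f\colon P\to Q$ between partition sets such that $g\colon u\mapsto f(u)$ for all $u\in P$.
\end{definition}

Taking $Q=P$, we regard $\Sym(P)$ as a finite subgroup of $V$.
For incomparable words $u,v$, the \emph{transposition} $\sw{u}{v}\in V$ is given by $u\mapsto v$ and $v\mapsto u$, and is the identity outside $u\CC\cup v\CC$.
It is immediate that
\begin{equation}\label{eq:split}
\sw{u}{v}=\sw{u0}{v0}\sw{u1}{v1}
\end{equation}
and that
\begin{equation}\label{eq:conjugation}
g\sw{u}{v}g^{-1}=\sw{u'}{v'}
\qquad\text{whenever } g\colon u\mapsto u' \text{ and } g\colon v\mapsto v'.
\end{equation}
These are among the relations in~\cite[Theorem~1.1]{BQ}.
For the next lemma compare~\cite[Lemma~12.2]{Brin}.

\begin{lemma}\label{lem:transpositions}
The transpositions generate $V$.
\end{lemma}
\begin{proof}
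Let $g\in V$ be given by $f\colon P\to Q$.
We use induction on $|P|$.
If $|P|=1$, then $g=1$.
Otherwise, looking at words of maximal length, we find pairs of the form $u0,u1\in P$ and $v0,v1\in Q$.
Choose $h\in\Sym(Q)$ that sends $f(u0)$ to $v0$ and $f(u1)$ to $v1$.
Then $hg\colon u\mapsto v$, so $hg$ is given by a bijection between partition sets with $|P|-1$ elements.
By induction $hg$ is a product of transpositions.
So is $h$, and hence so is $g$.
\end{proof}

\begin{lemma}\label{lem:exponential}
We have $\omega(V,S)>1$ for every finite generating set $S$ of $V$.
\end{lemma}
\begin{proof}
For $x\in\{0,1\}$, let $a_x\in V$ be given by a bijection $\{0,10,11\}\to\{00,01,1\}$ that sends $0$ to $0x$.
Then $a_{x_1}\cdots a_{x_\ell}\colon 0\mapsto 0x_1\cdots x_\ell$, so these $2^\ell$ products are distinct.
If $a_0$ and $a_1$ have length at most $c$ with respect to $S$, it follows that $\omega(V,S)\geq2^{1/c}$.
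\end{proof}

\section{A growth estimate from finite subgroups}\label{sec:criterion}

All of our upper bounds on growth rates come from the following lemma.

\begin{lemma}\label{lem:criterion}
Let $S=S^{-1}$ be a finite generating set of a group $G$, let $s_1,\dots,s_n\in S$ be distinct, and let $K\geq1$.
Suppose that for each $i$ there is a finite subgroup $H_i\leq G$ with
\[
S\setminus\{s_i\}\subseteq H_i
\qquad\text{and}\qquad
\bigl|\{hs_ih^{-1}\mid h\in H_i\}\bigr|\leq K.
\]
Then $\omega(G,S)\leq K^{1/n}$.
\end{lemma}
\begin{proof}
Let $g$ be represented by a word of length at most $\ell$ over $S$.
For some $i$, the number $k$ of occurrences of $s_i$ in this word is at most $\ell/n$.
All other letters lie in $H_i$, so $g=h_0s_ih_1\cdots s_ih_k$ with $h_0,\dots,h_k\in H_i$.
Setting $q_j=h_0\cdots h_j\in H_i$, we get
\[
g=(q_0s_iq_0^{-1})(q_1s_iq_1^{-1})\cdots(q_{k-1}s_iq_{k-1}^{-1})\,q_k.
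\]
For given $i$ and $k$ there are at most $K^k|H_i|$ elements of this form.
Therefore
\[
\gamma_G^S(\ell)\leq\Bigl(\frac{\ell}{n}+1\Bigr)K^{\ell/n}\sum_{i=1}^n|H_i|.
\]
Now take $\ell$-th roots and let $\ell\to\infty$.
\end{proof}

\section{Generating sets for Thompson's group $V$}\label{sec:generators}

In this section we define the sets $S_n$ and check that they generate $V$.
Fix $n\geq2$ and a partition set $P=\{w_0,\dots,w_n\}$ with $n+1$ elements, for instance $w_i=1^i0$ for $i<n$ and $w_n=1^n$.

\begin{definition}\label{def:Sn}
Let $S_n=\{s_1,\dots,s_n,t_0,t_1\}$, where
\[
s_i=\sw{w_{i-1}}{w_i},
\qquad
t_0=\sw{w_00}{w_n},
\qquad
t_1=\sw{w_01}{w_n}.
\]
\end{definition}

Thus the $s_i$ exchange neighbouring pieces of the partition, while each of $t_0,t_1$ exchanges the last piece with one half of the first piece, see Figure~\ref{fig:generators}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.75cm,y=1cm,font=\small]
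\foreach \k in {0,1,2} {
  \draw (\k-0.25,-0.5) rectangle (\k+0.25,0.5);
  \draw (\k-0.25,0) -- (\k+0.25,0);
  \node at (\k,0.25) {$w_{\k}0$};
  \node at (\k,-0.25) {$w_{\k}1$};
}
\foreach \k in {3,4,5} {
  \draw (\k-0.25,-0.5) rectangle (\k+0.25,0.5);
  \node at (\k,0) {$w_{\k}$};
}
\foreach \k in {1,2,4,5} {
  \draw[<->] (\k-0.72,0) -- node[above] {$s_{\k}$} (\k-0.28,0);
}
\draw[<->,dashed] (2.28,0) -- node[above] {$s_3$} (2.72,0);
\draw[<->,rounded corners] (0,0.55) -- (0,0.95) -- node[above] {$t_0$} (5,0.95) -- (5,0.55);
\draw[<->,rounded corners] (0,-0.55) -- (0,-0.95) -- node[below] {$t_1$} (5,-0.95) -- (5,-0.55);
\end{tikzpicture}
\caption{The set $S_5$. Every generator except $s_3$ permutes the nine boxes, which form the partition set $P_3$ of Section~\ref{sec:growth}.}
\label{fig:generators}
\end{figure}

\begin{proposition}\label{prop:generation}
The set $S_n$ generates $V$.
\end{proposition}
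\begin{proof}
The group $W=\langle S_n\rangle$ contains $\langle s_1,\dots,s_n\rangle=\Sym(P)$.
Every sufficiently long word has a prefix in $P$.
By Lemma~\ref{lem:transpositions} and repeated use of~\eqref{eq:split}, it therefore suffices to show that $W$ contains each transposition of the form
\[
\tau=\sw{w_iy}{w_jz}.
\]
We use induction on the total length $|y|+|z|$ of the words $y$ and $z$.
If both are empty, then $\tau\in\Sym(P)$.
Otherwise we may assume that $y=xy'$ with $x\in\{0,1\}$.
After conjugating by an element of $\Sym(P)$, we may also assume that $i=0$ and $j\in\{0,1\}$.
In particular $j\neq n$.
If $j=0$, then $z$ is non-empty, since $w_0y$ and $w_0z$ are incomparable.
Hence either $w_jz=w_0xz'$ for some word $z'$, or $t_x$ is the identity on $w_jz\CC$.
In these two cases~\eqref{eq:conjugation} gives
\[
t_x\tau t_x^{-1}=\sw{w_ny'}{w_nz'}
\qquad\text{and}\qquad
t_x\tau t_x^{-1}=\sw{w_ny'}{w_jz},
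\]
respectively.
Either way the total length has dropped, so $t_x\tau t_x^{-1}\in W$ and thus $\tau\in W$.
\end{proof}

\section{Non-uniform exponential growth of Thompson's group $V$}\label{sec:growth}

It remains to find the finite subgroups required by Lemma~\ref{lem:criterion}.

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
The set $S_n$ consists of $n+2$ involutions, and it generates $V$ by Proposition~\ref{prop:generation}.
For $1\leq i\leq n$, we halve the first $i$ pieces of $P$ to obtain the partition set
\[
P_i=\{w_j0,\ w_j1\mid 0\leq j<i\}\cup\{w_j\mid i\leq j\leq n\},
\]
which has $n+1+i\leq2n+1$ elements.
Let $H_i=\Sym(P_i)$.
The generators $t_0$, $t_1$ and $s_j$ with $j>i$ each transpose two elements of $P_i$.
By~\eqref{eq:split}, each $s_j$ with $j<i$ is a product of two such transpositions.
Hence $S_n\setminus\{s_i\}\subseteq H_i$.

Let $h\in H_i$, and let $p,q,r\in P_i$ be the images of $w_{i-1}0,\ w_{i-1}1,\ w_i$ under $h$.
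By~\eqref{eq:split} and~\eqref{eq:conjugation},
\[
hs_ih^{-1}=h\sw{w_{i-1}0}{w_i0}\sw{w_{i-1}1}{w_i1}h^{-1}=\sw{p}{r0}\sw{q}{r1}.
\]
So $s_i$ has at most $(2n+1)^3$ conjugates under $H_i$, and Lemma~\ref{lem:criterion} gives $\omega(V,S_n)\leq(2n+1)^{3/n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The group $V$ has exponential growth by Lemma~\ref{lem:exponential}.
Since $(2n+1)^{3/n}\to1$ as $n\to\infty$, Theorem~\ref{thm:explicit} shows that $\omega(V)=1$.
\end{proof}

\section{Growth estimates for automorphism groups of free groups and elementary linear groups}\label{sec:rank}

In this section we apply Lemma~\ref{lem:criterion} to the groups $G_N$ of Theorem~\ref{thm:rank}, where we may assume that $R\neq0$.
Their elements are automorphisms of a free group or of a free right $R$-module with basis $b_1,\dots,b_N$.
The even permutations of the basis form a subgroup $\Alt(N)\leq G_N$.
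In the linear case this holds because $\EL_N(R)$ contains the image of $\SL_N(\Z)=\EL_N(\Z)$.

An element is \emph{supported on} $I\subseteq\{1,\dots,N\}$ if it preserves the subgroup or submodule generated by $\{b_p\mid p\in I\}$ and fixes all other basis elements.
Elements supported on disjoint sets commute.

\begin{lemma}\label{lem:local-generators}
There is an even number $d>0$ such that, for every $N\geq d$, the group $G_N$ is generated by $\Alt(N)$ and a subgroup $A$ of order at most $2^d$ that is supported on $\{1,\dots,d\}$.
\end{lemma}
\begin{proof}
For $\Aut(F_N)$ we use a variant of the generators in~\cite{AFV}.
Let $d=6$, and let $A$ be generated by the three commuting involutions
\[
(b_1,b_2)\mapsto(b_1b_2,\,b_2^{-1}),
\qquad
b_3\mapsto b_3^{-1},
\qquad
(b_4,b_5)\mapsto(b_5,b_4),
\]
each of which fixes the basis elements not shown.
Then $\langle A,\Alt(N)\rangle$ contains all permutations and inversions of basis elements, and hence also the automorphism $b_1\mapsto b_1b_2$.
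By Nielsen's theorem these generate $\Aut(F_N)$, see~\cite[Chapter~I, Section~4]{LS}.

For $\EL_N(R)$, choose ring generators $a_1,\dots,a_r$ of $R$ with $a_1=0$ and $a_2=1$, and let $d=4r$.
Write $e_{p,q}(a)$ for the elementary matrix with entry $a$ in position $(p,q)$.
For $1\leq j\leq r$, let $\delta_j\in\EL_N(R)$ be the diagonal matrix that changes the signs of $b_{3j-1}$ and $b_{3j}$, and put
\[
\tau_j=\delta_j\,e_{3j-2,3j-1}(a_j).
\]
The $\tau_j$ are supported on disjoint sets and satisfy $\tau_j^2=1$, so they generate a group $A$ of order at most $2^r$.
Since $\tau_1=\delta_1$ and $\Alt(N)$ is $2$-transitive, $\langle A,\Alt(N)\rangle$ contains every $\delta_j$, and therefore every $e_{p,q}(a_j)$.
The relations
\[
e_{p,q}(a)e_{p,q}(a')=e_{p,q}(a+a')
\qquad\text{and}\qquad
[e_{p,m}(a),e_{m,q}(a')]=e_{p,q}(aa'),
\]
for distinct $p,m,q$, show that it contains all elementary matrices.
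\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Let $d$ and $A$ be as in Lemma~\ref{lem:local-generators}, with $N\geq2d+2$.
Let $n\geq1$ be maximal with $(n+1)d\leq N-2$.
We consider the blocks and tails
\[
I_i=\{id+1,\dots,(i+1)d\}\quad(0\leq i\leq n),
\qquad
J_i=\{id+1,\dots,N\}\quad(0\leq i\leq n+1).
\]
For $1\leq i\leq n$, let $s_i$ be the permutation that exchanges $p$ and $p+d$ for every $p\in I_{i-1}$.
It lies in $\Alt(N)$ because $d$ is even.
The set
\[
S=A\cup\{s_1,\dots,s_n\}\cup\Alt(J_n)
\]
is finite and symmetric.
It contains the $3$-cycles $(p,\,N-1,\,N)$ with $nd<p\leq N-2$.
Conjugating successively by $s_n,\dots,s_1$, we obtain these $3$-cycles for all $p\leq N-2$.
They generate $\Alt(N)$, so $S$ generates $G_N$.

Put $L_0=1$ and $L_i=\langle A,s_1,\dots,s_{i-1}\rangle$ for $1\leq i\leq n$.
The group $L_i\cong A^i\rtimes\Sym(i)$ is supported on $I_0\cup\dots\cup I_{i-1}$, with one copy of $A$ on each block and with $\Sym(i)$ permuting the blocks.
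Hence
\[
H_i=L_i\times\Alt(J_i)
\]
is a finite subgroup of $G_N$ that contains $S\setminus\{s_i\}$.
Since $s_i$ is supported on $I_{i-1}\cup I_i$, it commutes with $L_{i-1}\times\Alt(J_{i+1})$.
The number of conjugates of $s_i$ under $H_i$ is therefore at most the index of this subgroup in $H_i$, which is
\[
i\,|A|\cdot\frac{|J_i|!}{|J_{i+1}|!}\leq N\cdot2^d\cdot N^d\leq N^{2d+1}.
\]
Lemma~\ref{lem:criterion} gives $\omega(G_N)\leq N^{(2d+1)/n}$.
As $n\geq N/(2d)$ for large $N$, the theorem holds with $C=2d(2d+1)$.
\end{proof}

We finish by recovering another theorem of Sauer and Schesler.
The deduction is theirs~\cite[Section~9]{SS}, with Theorem~\ref{thm:rank} in place of their growth estimate.

\begin{corollary}[Sauer--Schesler]\label{cor:acyl}
Some acylindrically hyperbolic group with Kazhdan's property~$(\mathrm{T})$ has non-uniform exponential growth.
\end{corollary}
\begin{proof}
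Genevois and Horbez~\cite{GH} proved that $\Aut(F_N)$ is acylindrically hyperbolic for $N\geq2$.
By Minasyan and Osin~\cite[Theorem~1.1]{MO}, countably many countable acylindrically hyperbolic groups always have a common quotient that is finitely generated and acylindrically hyperbolic.
Let $Q$ be such a quotient of the groups $\Aut(F_N)$, $N\geq2$.
It has property~$(\mathrm{T})$ because $\Aut(F_5)$ does~\cite{KNO}.
Like every acylindrically hyperbolic group, it contains a non-abelian free group~\cite{Osin}, so it has exponential growth.
Finally, $\omega(Q)\leq\omega(\Aut(F_N))$ for all $N\geq2$, and Theorem~\ref{thm:rank} gives $\omega(Q)=1$.
\end{proof}

\end{document}
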